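\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\op}{\boldsymbol{\rho}}
\newcommand{\opp}{\boldsymbol{p}}
\newcommand{\Dh}{\boldsymbol{\nabla}}
\newcommand{\Dhx}{\Dh_{\!x}}
\newcommand{\Dhv}{\Dh_{\!\xi}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\title{Sharp quantum isoperimetric inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
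\subjclass[2020]{46E35, 47A30, 81S30, 81P17, 49Q20}
\keywords{Isoperimetric inequality, trace inequalities, commutators,
uncertainty principle, conditional entropy}

\begin{document}

\begin{abstract}
The quantum isoperimetric inequality is the Sobolev inequality on phase space
in which the gradient is replaced by the commutators with position and
momentum, measured in trace norm. We prove that, for positive operators in space
dimension $d\le 3$, its optimal constant is exactly that of the classical
isoperimetric inequality in $\R^{2d}$. In higher dimension the two constants
differ by at most $15\%$. We also obtain a sharp uncertainty principle for the
trace norms of commutators used in fermionic mean-field theory. The main tool is
an isoperimetric inequality with quantum side information. Finally, we show that
the quantum and classical Sobolev constants do not agree for all exponents.
\end{abstract}

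\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A positive operator $\op$ on $L^2(\R^d)$ is the quantum counterpart of a density
on the phase space $\R^{2d}$. With $h=2\pi\hbar$ and $\opp=-i\hbar\nabla$, the
counterparts of the Lebesgue norms and of the gradient are
\begin{equation}\label{eq:defs}
 \|\op\|_{\cL^p}=\big(h^d\Tr|\op|^p\big)^{1/p},\qquad
 \Dhx\op=[\nabla,\op],\qquad \Dhv\op=\frac1{i\hbar}[x,\op],
\end{equation}
and we write $\Dh=(\Dhx,\Dhv)$. The norm $\|\Dh\op\|_{\cL^1}$ is a quantum
perimeter. For a Fermi sea it has the size of the area of the Fermi
surface~\cite{FM}. Bounds on it are the structural assumption under which the
Hartree--Fock equation is derived from many-body dynamics~\cite{BPS}.

Lafleche~\cite{Laf} proved that the Sobolev inequalities hold in this setting,
uniformly in $\hbar$, and estimated their optimal constants. For the exponent
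$p=1$ and $d=3$, his bounds place the constant between the classical one, which is
$0.1267\ldots$, and $1.065$. For $p=2$ he conjectured that the quantum and
classical constants have the same behavior when $d$ is large. This leads to the
question of whether quantization has any cost at all in these inequalities.

We answer this question for the isoperimetric endpoint $p=1$ and positive
operators, in the physical dimensions. For $d=3$ we prove that every compact
$\op\ge0$ satisfies
\begin{equation}\label{eq:intro}
 \|\op\|_{\cL^{6/5}}\le \frac{6^{1/6}}{6\sqrt\pi}\,\|\Dh\op\|_{\cL^1}.
\end{equation}
The constant is the isoperimetric constant of $\R^6$, and it cannot be lowered for
any value of $\hbar$. Such an equality of constants is not automatic: we show that
it fails for $2<p<\sqrt{2e}$ when $d$ is large.

Several sharp inequalities on the quantum phase space are now known. They include
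the isoperimetric inequality for the Fisher information~\cite{HKV}, the
conditional entropy power inequality~\cite{DH}, and more recently the
Hausdorff--Young inequality~\cite{QX}, a Young inequality~\cite{Young}, the
multimode logarithmic Sobolev inequality~\cite{BM} and the entropy photon-number
inequality~\cite{EPNI}. These results are all of Gaussian type. In contrast,
Inequality~\eqref{eq:intro} is saturated by quantizations of the indicator of a
large ball, and we know of no way to deduce it from them. The classical route,
through the coarea formula and rearrangement, is closed as well. Indeed, the
perimeter of an operator is not the integral of the perimeters of its spectral
projections.

Our proof follows the transport argument of Knothe and Gromov~\cite{Kno,MS} (see
also~\cite{CNV}), which treats one variable at a time. The position variables
commute and can be transported classically. For the momentum variables we prove
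an isoperimetric inequality for matrix-valued functions, with a constant
independent of the size of the matrices. This inequality is sharp for up to three
variables, which is the origin of the restriction $d\le3$. We do not obtain the
exact constant for $d\ge4$, and we do not treat operators without a sign.

\section{Notations and results}

\subsection{The classical inequality}
Let $b_k$ be the volume of the unit ball of $\R^k$. The isoperimetric inequality
is equivalent~\cite{FF,Maz} to
\[
 \|f\|_{L^{k/(k-1)}(\R^k)}\le c_k\,\|\nabla f\|_{L^1(\R^k)},\qquad
 c_k=\frac1{k\,b_k^{1/k}} .
\]
The constant is approached by smooth nonnegative approximations of the indicator
of a ball. We also set
\[
 \gamma_1=\frac12,\qquad
 \gamma_k=\Big(\frac6\pi\Big)^{1/k}\frac1{\sqrt{12\,k}}\quad\text{for }k\ge2 .
\]
For $k\ge2$ one has $(\gamma_k/c_k)^k=\frac6\pi\,(k/12)^{k/2}\,b_k$. Direct
evaluation and Stirling's bound $b_k\le(\pi k)^{-1/2}(2\pi e/k)^{k/2}$ give
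\begin{equation}\label{eq:gamma}
 \gamma_k=c_k\ \text{ for }k\in\{1,2,3\},\qquad
 \gamma_k\le\sqrt{\pi e/6}\;c_k<1.2\,c_k\ \text{ for all }k .
\end{equation}

\subsection{Quantum isoperimetric inequalities}
As in~\cite{Laf}, for a tuple of operators $Y=(Y_j)$ we put
$|Y|=(\sum_jY_j^*Y_j)^{1/2}$. Thus $\Tr|Y|$ is the trace norm of the column with
entries $Y_j$. We write $\|\cdot\|_p$ for the unscaled Schatten norms. Commutators
are understood as forms on the Schwartz space. From now on
\[
 q=\frac{2d}{2d-1}.
\]

\begin{thm}[\textbf{Isoperimetric inequality}]\label{thm:iso}
Let $d\in\{1,2,3\}$ and $\hbar>0$. Every compact operator $\op\ge0$ on
$L^2(\R^d)$ with $\Dh\op$ of trace class satisfies
\begin{equation}\label{eq:iso}
 \|\op\|_{\cL^q}\le c_{2d}\,\|\Dh\op\|_{\cL^1},
\end{equation}
and the constant is optimal. For $d\ge4$, the optimal constant lies between
$c_{2d}$ and $1.15\,c_{2d}$.
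\end{thm}

In applications the two commutators are usually estimated separately. The
corresponding inequality is saturated by a product of two balls.

\begin{thm}[\textbf{Product form}]\label{thm:prod}
For every $d\ge1$ and every $\op$ as in Theorem~\ref{thm:iso},
\begin{equation}\label{eq:prod}
 \|\op\|_{\cL^q}^2\le c_d\,\gamma_d\,\|\Dhx\op\|_{\cL^1}\,\|\Dhv\op\|_{\cL^1}.
\end{equation}
The optimal constant is at least $c_d^2$. In particular it equals $c_d^2$ when
$d\le3$.
\end{thm}

Removing the scaling from the norms turns~\eqref{eq:prod} into the following
statement.

\begin{cor}[\textbf{Uncertainty principle in trace norm}]
For $d=3$ and $\op$ as above,
\[
 \Tr\big|[x,\op]\big|\;\Tr\big|[\opp,\op]\big|
 \ \ge\ \frac{(36\pi)^{2/3}}{2\pi}\,\hbar\,\|\op\|_{6/5}^2 ,
\]
and the constant is optimal.
\end{cor}

For a Slater determinant of $N$ particles, $\|\op\|_{6/5}^2=N^{5/3}$. When
$\hbar=N^{-1/3}$ the lower bound is an explicit multiple of $(N\hbar)^2$, which is
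the order of the upper bound assumed in~\cite{BPS}. For a state of von Neumann
entropy $S$, one has $\|\op\|_{6/5}^2\ge e^{-S/3}$.

\subsection{Isoperimetry with quantum side information}
Let $\omega$ and $A$ be bounded, compactly supported functions on $\R^k$ with
values in the positive semidefinite $N\times N$ matrices. We define
\[
 \bar\omega=\int\omega,\qquad S(\omega)=-\int\Tr(\omega\log\omega),\qquad
 D(\omega\|A)=\int\Tr\omega\,(\log\omega-\log A).
\]
The same symbols are used for single matrices and for scalar densities. We call
$\omega$ a \emph{state} if $\Tr\bar\omega=1$. In that case
$S(\omega)-S(\bar\omega)$ is the entropy of a classical variable conditioned on a
quantum system.

\begin{thm}[\textbf{Conditional isoperimetric inequality}]\label{thm:cond}
If $A\ge0$ is smooth and $\omega$ is a state, then, for every $N$,
\[
 \exp\Big(-D(\omega\|A)-\frac{S(\omega)-S(\bar\omega)}k\Big)
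 \le\gamma_k\int\Tr|\nabla A| .
\]
The constant is optimal for $k\le3$.
\end{thm}

When $N=1$, the supremum over $\omega$ of the left-hand side is
$\|A\|_{L^{k/(k-1)}}$. This gives the optimality, by~\eqref{eq:gamma}. For
$A=\omega$ and $k\le3$, the theorem says that the sharp bound on the entropy in
terms of the total variation survives conditioning on an arbitrary
finite-dimensional quantum system.

\subsection{Other exponents}
For $1<p<2d$, let $C_{p,d}$ be the optimal constant in the Sobolev inequality
$\|f\|_{L^r}\le C\|\nabla f\|_{L^p}$ on $\R^{2d}$, where
$\frac1r=\frac1p-\frac1{2d}$. Let $\widetilde C_{p,d}$ be the optimal constant in
$\|\op\|_{\cL^r}\le C\|\Dh\op\|_{\cL^p}$ for compact $\op\ge0$.

\begin{prop}\label{prop:fail}
For $p>2$ it holds $\liminf_{d\to\infty}\widetilde C_{p,d}/C_{p,d}\ge\sqrt{2e}/p$.
Hence, for $2<p<\sqrt{2e}$ and $d$ large, the quantum constant is strictly larger
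than the classical one.
\end{prop}

\section{Matrix-valued functions}\label{sec:matrix}

\subsection{Trace inequalities}
For $B>0$ let $\cT_B(F)=\int_0^\infty(B+s)^{-1}F\,(B+s)^{-1}\dd s$. We use the
following known facts, in which $H,K,G$ are Hermitian matrices and $a,\sigma,B$
are positive definite.
\begin{enumerate}
\item[(a)] Gibbs' principle: $\int\Tr(\omega H)+S(\omega)\le\log\int\Tr e^H$ for
 every state $\omega$, and likewise without the integrals.
\item[(b)] $\Tr e^{H+K}\le\Tr\big((e^{H/2}e^{K/2})^2\big)\le\Tr(e^He^K)$,
 see~\cite{Gol,Ara}.
\item[(c)] $\Tr e^{\log a+\log\sigma-\log B}\le\Tr\big(a\,\cT_B(\sigma)\big)$,
 see~\cite{Lieb}.
\item[(d)] The map $\sigma\mapsto\Tr(\sigma^{1/2}G\sigma^{1/2}G)$ is
 concave~\cite{WY,Lieb}. Being homogeneous of degree one, it is superadditive.
\item[(e)] The relative entropy $D$ does not increase when a variable is
 integrated out, or under a measurement~\cite{Lin}.
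\end{enumerate}
An exponential that contains the logarithm of a singular $a\ge0$ is defined as the
limit of its value at $a+\eta$ as $\eta\downarrow0$. Facts (a)--(c) pass to this
limit for bounded functions on a bounded domain.

For $Y$ Hermitian and $\sigma\ge0$, set
\[
 \cI(Y|\sigma)=\sup_G\big\{2\operatorname{Re}\Tr(G^*Y)-\Tr(G^*\sigma G)\big\},
\]
where $G$ now runs over all matrices. This equals $\Tr(Y\sigma^{-1}Y)$ when the
range of $Y$ is contained in that of $\sigma$. From the definition, $\cI$ is
nonincreasing in $\sigma$, and it is subadditive in the pair $(Y,\sigma)$ for both
sums and integrals. Moreover, for Hermitian $G$ and $Y=(Y_j)$,
\begin{equation}\label{eq:I}
 |\Tr(GY_j)|^2\le\cI(Y_j|\sigma)\Tr(G^2\sigma),\qquad
 \sum_j\cI\big(Y_j\,\big|\,|Y|\big)=\Tr|Y| .
\end{equation}

Throughout this section $Q$ is a closed cube. The function $A\ge0$ is smooth with
compact support in the interior of $Q$. The function $\sigma$ is a \emph{weight},
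that is, a bounded measurable matrix-valued function on $Q$ with
$\sigma\ge\delta$ for some $\delta>0$. All integrals are taken over $Q$.

\subsection{Two variables}
The first lemma is a matrix version of H\'elein's proof~\cite{Hel} of the planar
isoperimetric inequality.

\begin{lem}\label{lem:two}
If $Q\subset\R^2$, then
\[
 \int\Tr e^{2\log A-\log\bar\sigma}
 \le\frac1{4\pi}\int\big(\cI(\partial_1A|\sigma)+\cI(\partial_2A|\sigma)\big).
\]
\end{lem}

\begin{proof}
Let $B=\bar\sigma^{-1/4}A\,\bar\sigma^{-1/4}$. By (b), the left-hand side is at
most $\int\Tr B^2$. Identify $\R^2$ with $\mathbb C$ and put
$\partial=\frac12(\partial_1-i\partial_2)$. In the sense of distributions,
$\partial^2(z/\bar z)=\partial(1/\bar z)=\pi\delta_0$. Applying this to each
entry of $B$ gives
\[
 \int\Tr B^2=-\frac1\pi\iint\frac{z-w}{\bar z-\bar w}\,
 \Tr\big(\partial B(z)\,\partial B(w)\big)\dd z\dd w .
\]
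Write $\partial B=m\,y\,m^*$, with $m=\bar\sigma^{-1/4}\sigma^{1/4}$ and
$y=\sigma^{-1/4}(\partial A)\,\sigma^{-1/4}$. The polar decomposition gives
$y=uv^*$ with $uu^*=|y^*|$ and $vv^*=|y|$. Indicating the variable by a subscript,
we have
\[
 \big|\Tr(\partial B_z\,\partial B_w)\big|
 \le\tfrac12\,\|v_z^*m_z^*m_wu_w\|_2^2+\tfrac12\,\|v_w^*m_w^*m_zu_z\|_2^2 .
\]
Each of the two squared norms has integral $\Tr(UV)$ over $(z,w)$, where
$U=\int m|y^*|m^*$ and $V=\int m|y|m^*$. Therefore
$\pi\int\Tr B^2\le\|U\|_2\|V\|_2$.

Let $G$ be Hermitian and $G'=\bar\sigma^{-1/4}G\,\bar\sigma^{-1/4}$. By (d),
\[
 \int\|m^*Gm\|_2^2=\int\Tr(\sigma^{1/2}G'\sigma^{1/2}G')
 \le\Tr(\bar\sigma^{1/2}G'\bar\sigma^{1/2}G')=\|G\|_2^2 .
\]
By duality and the Cauchy--Schwarz inequality, both $\|U\|_2^2$ and $\|V\|_2^2$ are
thus at most $\int\|y\|_2^2$. Since $\partial_1A$ and $\partial_2A$ are Hermitian,
$4\|y\|_2^2=\sum_j\|\sigma^{-1/4}(\partial_jA)\sigma^{-1/4}\|_2^2$. Finally, in an
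eigenbasis of $\sigma$, the inequality $2(st)^{-1/2}\le s^{-1}+t^{-1}$ shows that
the $j$-th term is at most $\cI(\partial_jA|\sigma)$.
\end{proof}

\subsection{One variable}
For scalars, the next lemma is obtained by transporting $\sigma$ to the uniform
measure on $[-\frac12,\frac12]$, whose variance is $\frac1{12}$. For matrices, the
square of the transport map is replaced by a majorant whose integral against
$\sigma$ can still be computed exactly.

\begin{lem}\label{lem:one}
Let $Q=[z_0,z_1]$ and let $B>0$ commute with $\bar\sigma$. Then
\[
 \int\Tr e^{\log A+\log\sigma-\log B}
 \le\Big(\frac{\Tr(\bar\sigma^3B^{-2})}{12}\int\cI(A'|\sigma)\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
Let $F(z)=\int_{z_0}^z\sigma-\frac12\bar\sigma$ and $R=R(s)=(B+s)^{-1}$. Define
\[
 X=\cT_B(F),\qquad \Gamma=2\int_0^\infty RFRFR\dd s .
\]
By (c) and an integration by parts, the left-hand side of the claim is at most
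$\int\Tr(AX')=-\int\Tr(A'X)$.

Differentiating $\cT_{\lambda B}(F)=\lambda^{-1}\cT_B(F)$ at $\lambda=1$ gives
$\int_0^\infty(RBRFR+RFRBR)\dd s=X$. We also have
$2\int_0^\infty B^2R^3\dd s=1$. Hence, for every $t\in\R$,
\[
 \Gamma-2tX+t^2=2\int_0^\infty R\,(F-tB)\,R\,(F-tB)\,R\dd s\ \ge0 .
\]
It follows that $(\Tr\tau X)^2\le\Tr\tau\,\Tr(\tau\Gamma)$ for every matrix
$\tau\ge0$.

At a fixed point $z$, let $\sum_iy_iE_i$ be the spectral decomposition of
$\sigma^{-1/2}A'\sigma^{-1/2}$, and let $\tau_i=\sigma^{1/2}E_i\,\sigma^{1/2}$.
Then $\sum\tau_i=\sigma$, $\sum y_i\tau_i=A'$ and
$\sum y_i^2\Tr\tau_i=\cI(A'|\sigma)$. Therefore
\[
 |\Tr(A'X)|\le\sum_i|y_i|\,\big(\Tr\tau_i\,\Tr(\tau_i\Gamma)\big)^{1/2}
 \le\big(\cI(A'|\sigma)\Tr(\sigma\Gamma)\big)^{1/2}.
\]

It remains to integrate $\Tr(\sigma\Gamma)$. As $F'=\sigma$, cyclicity of the
trace gives $\frac{\dd}{\dd z}\Tr\big((FR)^3\big)=3\Tr(\sigma RFRFR)$. The values
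of $F$ at the endpoints are $\mp\frac12\bar\sigma$, so
\[
 \int\Tr(\sigma\Gamma)\dd z=\frac16\int_0^\infty\Tr\big((\bar\sigma R)^3\big)\dd s
 =\frac1{12}\Tr(\bar\sigma^3B^{-2}),
\]
where the last step uses that $B$ commutes with $\bar\sigma$. We conclude by the
Cauchy--Schwarz inequality in $z$.
\end{proof}

\subsection{The conditional inequality}
We prove a weighted form of Theorem~\ref{thm:cond}. The matrix $\kappa$ will later
be the radius of a slice of the unit ball of $\R^{2d}$. Testing against a state
$\omega$ is the entropic duality familiar from Brascamp--Lieb
inequalities~\cite{CCE}.

\begin{prop}\label{prop:main}
Let $Q\subset\R^k$, let $\omega$ be a state supported in $Q$, and put
$\cI=\sum_{j=1}^k\int\cI(\partial_jA|\sigma)$. Let $\kappa>0$ be a matrix commuting
with $\bar\sigma$, with $\kappa=1$ if $k\ge4$. Then
\[
 -D(\omega\|A)-\frac{S(\omega)-S(\bar\omega)}k+\Tr(\bar\omega\log\kappa)
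 \le\log\gamma_k+\frac12\log\big(\cI\,\Tr(\kappa^2\bar\sigma)\big).
\]
\end{prop}

\begin{proof}
We may assume that $D:=D(\omega\|A)$ is finite.

\emph{The case $k=1$.} Let
$M=\sigma^{1/2}\,|\sigma^{-1/2}A'\sigma^{-1/2}|\,\sigma^{1/2}$. Then
$\pm A'\le M$ and $\cI(M|\sigma)=\cI(A'|\sigma)$. Integrating $A'$ from both
endpoints gives $A(z)\le\frac12\bar M$ for every $z$. The logarithm is operator
monotone, so
\[
 -D-S(\omega)=\int\Tr(\omega\log A)\le\Tr\big(\bar\omega\log\tfrac12\bar M\big).
\]
By (a) and (b), the left-hand side of the claim is therefore at most
$\log\frac12\Tr(\kappa\bar M)$. We conclude with
$\Tr(\kappa\bar M)^2\le\cI\,\Tr(\kappa^2\bar\sigma)$, which follows
from~\eqref{eq:I}.

\emph{The case $k\ge2$.} Let $A_j$, $\sigma_j$, $\omega_j$ be the functions of
$(z_1,\dots,z_j)$ obtained by integrating out the other variables. In particular
$\sigma_0=\bar\sigma$ and $\omega_0=\bar\omega$. Put
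\[
 \cI_j=\int\cI(\partial_jA|\sigma),\qquad
 \ell_j=\int\Tr(\omega_j\log\sigma_j).
\]
Apply Lemma~\ref{lem:two} in the last two variables, integrate over the others,
and use (a). This yields
\begin{equation}\label{eq:step2}
 -2D-S(\omega)-\ell_{k-2}\le\log\frac{\cI_{k-1}+\cI_k}{4\pi}.
\end{equation}
For $1\le j\le k-2$, apply Lemma~\ref{lem:one} to $A_j$ and $\sigma_j$ in the
variable $z_j$, with $B=\sigma_{j-1}\kappa^{-1}$. The commutation hypothesis holds,
because either $\kappa=1$, or $k=3$ and $j=1$. Integrate over $z_1,\dots,z_{j-1}$
with the Cauchy--Schwarz inequality. Subadditivity gives
$\int\cI(\partial_jA_j|\sigma_j)\le\cI_j$, and (e) gives $D(\omega_j\|A_j)\le D$.
Using (a) for the state $\omega_j$, we obtain
\begin{equation}\label{eq:step1}
 -D+\ell_j-\ell_{j-1}+\Tr(\bar\omega\log\kappa)
 \le\frac12\log\frac{\cI_j\,\Tr(\kappa^2\bar\sigma)}{12}.
\end{equation}
Finally, (a) with $H=\log(\kappa^2\bar\sigma)$ gives
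\begin{equation}\label{eq:step0}
 \ell_0+S(\bar\omega)+2\Tr(\bar\omega\log\kappa)\le\log\Tr(\kappa^2\bar\sigma).
\end{equation}
In the sum of~\eqref{eq:step2}, of the $k-2$ inequalities~\eqref{eq:step1} and
of~\eqref{eq:step0}, the terms $\ell_j$ cancel. By the inequality of arithmetic and
geometric means,
\[
 \frac{\cI_{k-1}+\cI_k}{4\pi}\prod_{j=1}^{k-2}\Big(\frac{\cI_j}{12}\Big)^{1/2}
 \le\frac{12^{-(k-2)/2}}{2\pi}\Big(\frac{\cI}k\Big)^{k/2}=\gamma_k^k\,\cI^{k/2}.
\]
Dividing the sum by $k$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cond}]
Take $Q$ large, $\kappa=1$ and $\sigma=|\nabla A|+\delta$. By~\eqref{eq:I},
$\cI\le\int\Tr|\nabla A|$. It remains to let $\delta\to0$.
\end{proof}

\begin{remark}
In the scalar case, adding one variable to a sharp inequality in $j$ variables
requires the sharp Poincar\'e inequality from $\dot H^1_0(0,1)$ to $L^{2/j}(0,1)$.
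For $j=2$ this is a linear estimate, and Lemma~\ref{lem:one} is its matrix version.
For $j\ge3$ we use the same linear estimate in its place, and this is where
sharpness is lost when $k\ge4$.
\end{remark}

\section{Proofs}

We bound the momentum derivatives from below with Proposition~\ref{prop:main}, and
the position derivatives with a classical transport map. Both bounds contain the
entropy of the position density, with opposite signs, so that it cancels in their
product.

\subsection{Reduction to finite matrices}
A dilation by $\sqrt\hbar$ shows that the optimal constants do not depend on
$\hbar$. We therefore take $\hbar=1$, and~\eqref{eq:iso} and~\eqref{eq:prod} become
\begin{equation}\label{eq:unscaled}
 \|\op\|_q^2\le2\pi\,c_{2d}^2\,(\Tr|\Dh\op|)^2,\qquad
 \|\op\|_q^2\le2\pi\,c_d\gamma_d\Tr|\Dhx\op|\,\Tr|\Dhv\op| .
\end{equation}
By~\cite[Theorem~1]{Laf}, a compact operator with $\Dh\op$ of trace class has
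$\|\op\|_q<\infty$.

Let $a_j=(x_j+i\opp_j)/\sqrt2$, $\mathcal N=\sum_ja_j^*a_j$, and
$\chi_R=\chi(\mathcal N/R)$ with $\chi(t)=\min(1,(2-t)_+)$. We have
$[a_j,\chi_R]=\big(\chi(\frac{\mathcal N+1}R)-\chi(\frac{\mathcal N}R)\big)a_j$.
Hence each component of $\Dh\chi_R$ has norm $O(R^{-1/2})$ and rank $O(R^d)$, and
vanishes on $\{\mathcal N<R-1\}$. Its Schatten norm of order $2d$ is thus bounded,
and H\"older's inequality gives
\[
 \Tr|\Dh(\chi_R\,\op\,\chi_R)|\le\Tr|\Dh\op|
 +C\,\|1_{\mathcal N\ge R-1}\,\op\|_q .
\]
The same bound holds for $\Dhx$ and for $\Dhv$. The last term tends to $0$ as
$R\to\infty$, while $\|\chi_R\,\op\,\chi_R\|_q\to\|\op\|_q$.

After adding a small multiple of $1_{\mathcal N\le2R}$, we may thus assume that
$\op$ is positive definite on the range of $1_{\mathcal N\le2R}$ and vanishes on
its orthogonal complement. Let
\[
 \omega=\frac{\op^q}{\Tr\op^q},\qquad D=D(\omega\|\op),\qquad
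 \varrho(x)=\omega(x,x),\qquad n(x)=\op(x,x).
\]
Both $\varrho$ and $n$ are of the form $P(x)\,e^{-|x|^2}$, with $P$ a polynomial
bounded below by a positive constant. Moreover,
\begin{equation}\label{eq:norm}
 -D-\frac{S(\omega)}{2d}=\log\|\op\|_q .
\end{equation}
All components of $\Dh\op$ are self-adjoint, and their ranges lie in the
finite-dimensional range $\cV$ of $1_{\mathcal N\le2R+1}$. For an operator
$\sigma\ge0$ with range in $\cV$, put
\[
 \cI_x(\sigma)=\sum_{j=1}^d\cI(\Dh_{\!x_j}\op\,|\,\sigma),\qquad
 \cI_\xi(\sigma)=\sum_{j=1}^d\cI(\Dh_{\!\xi_j}\op\,|\,\sigma).
\]

\subsection{The momentum variables}
To pass from operators to matrix-valued functions, we translate $\op$ in momentum
over a wide window. Averaging over wide translations is also the way in which
conditional entropies are computed in~\cite{DH}.

\begin{lem}\label{lem:xi}
Let $\kappa$ be a continuous function on $\R^d$, bounded above and below by
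positive constants, with $\kappa=1$ if $d\ge4$. If $\cI_\xi(\sigma)<\infty$, then
\[
 \big(\cI_\xi(\sigma)\Tr(\kappa^2\sigma)\big)^{1/2}\ge\frac1{2\pi\gamma_d}
 \exp\Big(-D+\frac{S(\varrho)-S(\omega)}d+\int\varrho\log\kappa\Big).
\]
\end{lem}

\begin{proof}
\emph{Step 1: discretizing the position.} Let $1/\eps$ be a positive integer and
$\Lambda=[-1/\eps,1/\eps)^d$. Define $x^\eps=\eps\lfloor x/\eps\rfloor$,
componentwise, for $x\in\Lambda$, and $x^\eps=(1/\eps,\dots,1/\eps)$ for
$x\notin\Lambda$. This function takes finitely many values, all in
$\eps\mathbb Z^d$, and $|x^\eps-x|\le C\eps\,(1+|x|^2)$. Let $P_m$ be the operators
of multiplication by the indicators of its level sets. Put
\[
 \cK=\sum_mP_m\cV,\qquad \mathcal P(G)=\sum_mP_mGP_m .
\]
The space $\cK$ is finite-dimensional, contains $\cV$, and is invariant under each
$P_m$. From now on all operators are viewed as matrices on $\cK$. We have
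\[
 -i\,[x_j^\eps,\op]=\Dh_{\!\xi_j}\op+E_j,
\]
where $E_j$ is Hermitian. Also $\|E_j\|_1=O(\eps)$, since $\op$ has finite rank and
its range consists of Schwartz functions.

\emph{Step 2: the window.} Let $\phi$ be the convolution of $1_{[0,1]^d}$ with a
smooth probability density supported in a small ball around $0$. Put
\[
 L=2\pi/\eps,\qquad Q=[-L,2L]^d,\qquad w(\xi)=L^{-d}\phi(\xi/L),\qquad
 U_\xi=e^{-i\xi\cdot x^\eps}.
\]
Since $\int\phi(\xi)\,e^{2\pi i\nu\cdot\xi}\dd\xi=0$ for
$\nu\in\mathbb Z^d\setminus\{0\}$, every matrix $G$ satisfies
\[
 \int w\,U_\xi GU_\xi^*\dd\xi=\mathcal P(G),\qquad
 \int_QU_\xi GU_\xi^*\dd\xi=(3L)^d\,\mathcal P(G).
\]
On $Q$ we define $A=w\,U_\xi\op\,U_\xi^*$, the state
$\Omega=w\,U_\xi\omega\,U_\xi^*$, and the weight
\[
 \Sigma=U_\xi\Big(w\,\sigma+w\sum_j|E_j|
 +\eps L^{-d}\Big(\op+\frac1{\dim\cK}\Big)\Big)U_\xi^* .
\]
The matrix $\bar\Sigma$ lies in the range of $\mathcal P$. It therefore commutes
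with $\kappa_\eps=\kappa(x^\eps)$, and Proposition~\ref{prop:main} applies to
$(A,\Omega,\Sigma,\kappa_\eps)$ with $k=d$.

\emph{Step 3: the limit $\eps\to0$.} We have
$\partial_jA=U_\xi\big(w\,\Dh_{\!\xi_j}\op+wE_j+(\partial_jw)\,\op\big)U_\xi^*$.
Pair these three terms with the weights $w\sigma$, $w|E_j|$ and $\eps L^{-d}\op$.
Subadditivity of $\cI$ gives
\[
 \sum_j\int_Q\cI(\partial_jA|\Sigma)
 \le\cI_\xi(\sigma)+\sum_j\|E_j\|_1+\frac{\Tr\op}{\eps L^2}\int|\nabla\phi|^2
 =\cI_\xi(\sigma)+O(\eps).
\]
By dominated convergence,
\[
 \Tr(\kappa_\eps^2\,\bar\Sigma)=\Tr(\kappa_\eps^2\,\sigma)+O(\eps)
 \to\Tr(\kappa^2\sigma),\qquad
 \Tr(\bar\Omega\log\kappa_\eps)\to\int\varrho\log\kappa .
\]
Next, $D(\Omega\|A)=D$ and $S(\Omega)=S(\omega)+S(\phi)+d\log L$. The matrix
$\bar\Omega=\mathcal P(\omega)$ is block diagonal, with block traces
$p_m=\Tr(P_m\omega)$. Jensen's inequality on each cube of side $\eps$ then gives
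\[
 S(\bar\Omega)\ge-\sum_mp_m\log p_m
 \ge-\int_\Lambda\varrho\log\varrho-d\log\eps\int_\Lambda\varrho
 =S(\varrho)-d\log\eps+o(1),
\]
where we used the Gaussian decay of $\varrho$. Consequently
\[
 S(\bar\Omega)-S(\Omega)\ge S(\varrho)-S(\omega)-d\log(2\pi)-S(\phi)+o(1).
\]
We let $\eps\to0$ in Proposition~\ref{prop:main}. Then we let
$\phi\to1_{[0,1]^d}$, so that $S(\phi)\to0$. This proves the lemma.
\end{proof}

\subsection{The position variables}
For $\mu\ge0$, let $g(y)=Z_\mu^{-1}(1-|y|^2)^\mu$ be a probability density on the
open unit ball of $\R^d$. We will use the values $Z_0=b_d$ and
$Z_{d/2}=b_{2d}/b_d$. Let $T$ be the Knothe map~\cite{Kno} from $\varrho$ to $g$,
defined by matching the successive conditional distribution functions. Given the
form of $\varrho$, the map $T$ is smooth and takes values in the open unit ball.
Its Jacobian matrix is triangular with positive diagonal, and
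$g(T)\det\nabla T=\varrho$.

\begin{lem}\label{lem:x}
If $\cI_x(\sigma)<\infty$, then
\[
 \big(\cI_x(\sigma)\Tr(|T|^2\sigma)\big)^{1/2}\ge d\,Z_\mu^{1/d}
 \exp\Big(-D-\frac{S(\varrho)}d-\frac\mu d\int\varrho\log(1-|T|^2)\Big).
\]
\end{lem}

\begin{proof}
The diagonal of the kernel of $\Dhx\op$ is $\nabla n$. By~\eqref{eq:I}, the
left-hand side is therefore at least
$-\sum_j\Tr(T_j\,\Dh_{\!x_j}\op)=-\int T\cdot\nabla n$. Since $T$ is bounded,
$\dv T\ge0$ and $n$ is a Schwartz function, integration by parts with a cutoff
shows that this equals $\int n\dv T$. By the inequality of arithmetic and geometric
means and Jensen's inequality,
\[
 \int n\dv T\ge d\int n\,(\det\nabla T)^{1/d}
 \ge d\exp\Big(-D(\varrho\|n)+\frac1d\int\varrho\log\frac{\varrho}{g(T)}\Big).
\]
The last integral is finite because $T$ pushes $\varrho$ forward to $g$. Finally
$D(\varrho\|n)\le D$, by (e) applied to the measurement of the position.
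\end{proof}

\subsection{Proof of the inequalities}

\begin{proof}[Proof of~\eqref{eq:iso} for $d\le3$]
Take $\sigma=|\Dh\op|$ and $P=\Tr\sigma$. By~\eqref{eq:I},
$\cI_x(\sigma)+\cI_\xi(\sigma)=P$. Take $\mu=d/2$ and $\kappa=(1-|T|^2)^{1/2}$, and
set
\[
 u=\big(\cI_x(\sigma)\Tr(|T|^2\sigma)\big)^{1/2},\qquad
 v=\big(\cI_\xi(\sigma)\Tr(\kappa^2\sigma)\big)^{1/2}.
\]
Since $|T|^2+\kappa^2=1$, the Cauchy--Schwarz inequality gives $u+v\le P$.
Lemma~\ref{lem:xi} holds for this $\kappa$, as one sees by applying it to
$\kappa+\eta$ and letting $\eta\downarrow0$. In the product of Lemmas~\ref{lem:xi}
and~\ref{lem:x}, the terms $S(\varrho)$ and $\int\varrho\log\kappa$ cancel.
Using~\eqref{eq:norm} and $\gamma_d=c_d$, we obtain
\[
 \frac{P^2}4\ge uv\ge\frac{d\,(b_{2d}/b_d)^{1/d}}{2\pi\,c_d}\,\|\op\|_q^2
 =\frac{\|\op\|_q^2}{8\pi\,c_{2d}^2}.
\]
This is the first inequality in~\eqref{eq:unscaled}.
\end{proof}

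\begin{proof}[Proof of~\eqref{eq:prod} and of the upper bound for $d\ge4$]
Take $\mu=0$ and $\kappa=1$, and use $|T|\le1$. For any $\sigma$ and $\sigma'$ with
$\cI_x(\sigma)$ and $\cI_\xi(\sigma')$ finite, the two lemmas give
\[
 \big(\cI_x(\sigma)\Tr\sigma\big)^{1/2}\big(\cI_\xi(\sigma')\Tr\sigma'\big)^{1/2}
 \ge\frac{\|\op\|_q^2}{2\pi\,c_d\gamma_d}.
\]
The choice $\sigma=|\Dhx\op|$, $\sigma'=|\Dhv\op|$ yields the second inequality
in~\eqref{eq:unscaled}. With the choice $\sigma=\sigma'=|\Dh\op|$, the left-hand
side is at most $\frac12(\Tr|\Dh\op|)^2$. Hence~\eqref{eq:iso} holds with $c_{2d}$
replaced by $(c_d\gamma_d/2)^{1/2}$. For $d\ge4$, Stirling's bounds give
\[
 \Big(\frac{c_d\gamma_d}{2\,c_{2d}^2}\Big)^d
 =\frac6\pi\Big(\frac{\pi d}3\Big)^{d/2}\,\frac{\Gamma(\frac d2+1)}{d!}
 \le\frac{6\,e^{1/24}}{\pi\sqrt2}\Big(\frac{\pi e}6\Big)^{d/2}<(1.15)^{2d}.
 \qedhere
\]
\end{proof}

\subsection{Lower bounds on the constants}
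We use the semiclassical test operators of~\cite{Laf}. Let
$0\le f\in C_c^\infty(\R^{2d})$, let $\psi_z$ be the Gaussian coherent state centered
at $z$, and let $\op=h^{-d}\int f(z)\,|\psi_z\rangle\langle\psi_z|\dd z\ge0$. Then
$\Dh\op$ is given by the same formula with $\nabla f$ in place of $f$. The triangle
inequality for the trace norm of columns gives
$\|\Dh\op\|_{\cL^1}\le\|\nabla f\|_{L^1}$, and similarly for $\Dhx$ and $\Dhv$.

On the other hand, by Jensen's inequality, $\|\op\|_{\cL^q}$ is at least the $L^q$
norm of the Husimi function $\langle\psi_z,\op\,\psi_z\rangle$. This function is
the convolution of $f$ with a Gaussian of variance $\hbar$, so it converges to $f$
in $L^q$ as $\hbar\to0$. Since the optimal constants do not depend on $\hbar$, they
are at least the classical ones.

Letting $f$ approximate the indicator of the unit ball of $\R^{2d}$ gives the lower
bound $c_{2d}$ in Theorem~\ref{thm:iso}. Letting $f$ approximate the indicator of
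$\{|x|<1,\ |\xi|<1\}$ gives the lower bound $b_d^{4-2/d}/(d\,b_d^2)^2=c_d^2$ in
Theorem~\ref{thm:prod}. This completes the proof of both theorems.\qed

\subsection{Proof of Proposition~\ref{prop:fail}}
Take $\hbar=1$ and let $\Pi_j$ be the projection on $\{\mathcal N=j\}$. Then $\Pi_0$
has rank one, $\Pi_1$ has rank $d$, and
\[
 |\Dh\Pi_0|^2=\sum_j\big(|[a_j^*,\Pi_0]|^2+|[a_j,\Pi_0]|^2\big)=d\,\Pi_0+\Pi_1 .
\]
Testing the inequality on $\Pi_0$ gives
$\widetilde C_{p,d}\ge(2\pi)^{-1/2}(d^{p/2}+d)^{-1/p}$. For $p>2$ the right-hand
side is asymptotic to $(2\pi d)^{-1/2}$. With $k=2d$, Talenti's formula~\cite{Tal}
reads
\[
 C_{p,d}=\frac{k^{-1/p}}{\sqrt\pi}\Big(\frac{p-1}{k-p}\Big)^{1-1/p}
 \bigg(\frac{\Gamma(1+\frac k2)\,\Gamma(k)}
 {\Gamma(\frac kp)\,\Gamma(1+k-\frac kp)}\bigg)^{1/k}.
\]
By Stirling's formula, $C_{p,d}\sim p\,(4\pi e\,d)^{-1/2}$ as $d\to\infty$. The
ratio of the two expressions tends to $\sqrt{2e}/p$.\qed

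\end{document}
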